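\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ka}{\mathcal{K}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Va}{\mathcal{V}}
\newcommand{\Law}{\mathrm{Law}}

\begin{document}

\title{Sharp sample size criteria for Feynman-Kac particle models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many particles a particle filter needs. For an arbitrary hidden Markov model observed up to time $n$, let $S_n$ be the sum, along the true signal, of the densities of the smoothing distributions with respect to the predictors. When the initial law has no atoms, the ancestral lines of the $N$-particle model propagate chaos if and only if $S_n/N\to0$. For every $N\geq n$, a centered version of $S_n$ gives the mean Hellinger error of the likelihood estimate, up to numerical constants. No mixing, drift, boundedness or moment condition is imposed. For stationary ergodic models with $N$ proportional to $n$, the likelihood estimate is asymptotically lognormal if a $\chi^2$-information is finite, and it collapses otherwise. For general Feynman-Kac models, we locate the required sample size within a factor $n$.
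\\
{\em Mathematics Subject Classification:} Primary: 65C35, 60G35, 60K35; Secondary: 47D08, 60F05, 60J80, 65C05.
\end{abstract}

\tableofcontents

\section{Introduction and formulation of the main results}

\subsection{Introduction}

Feynman-Kac particle models approximate path integrals by a population of $N$ individuals undergoing selection and mutation. They are called particle filters in signal processing, and diffusion Monte Carlo or splitting methods in physics and rare event analysis; see the book~\cite{fk}. Every application raises the question of how large $N$ has to be.

Del Moral, Patras and Rubenthaler~\cite{dpr} expanded the moments of the unnormalized particle measures, and the laws of particle blocks, in powers of $1/N$. The coefficients are indexed by coalescent forests, and the potentials are bounded above and below. Under mixing or drift conditions, the two-particle formula gives a relative variance of order $n/N$ at horizon $n$~\cite{cdg,whiteley}. Related methods control particle Gibbs samplers~\cite{alv,dkp,ldm} and the law of a sampled path~\cite{hr}. Under strong stability assumptions, B\'erard, Del Moral and Doucet~\cite{bdd} obtained a lognormal limit when $N$ is proportional to $n$. Stability estimates on non compact spaces can be found in~\cite{cdm,dg,dmo}. Golowich et al.~\cite{golowich} bound the error of a sampled path through divergences and tails of density ratios like those used below, with $N$ quadratic in $n$.

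These results give sufficient sample sizes. As far as we know, a general matching converse is available only for a single importance sampling step. There, Chatterjee and Diaconis~\cite{cd} showed that the sample size is governed by the typical value of the density under the target. One-step analyses of the particle filter appear in~\cite{apss,bbl}. Moment formulae do not supply a converse, since they may be dominated by events that do not occur in a typical run.

The aim of this article is to give necessary and sufficient conditions for the interacting particle model. For particle filters, they hold for every hidden Markov model, with constants that depend on neither the model nor the horizon. We study the particle system along a size-biased ancestral line. This device comes from branching processes~\cite{lpp} and from particle Markov chain Monte Carlo~\cite{adh,dkp}. The difficulty specific to a population of fixed size is that the weight of a particle depends on all the earlier normalizing constants. We overcome it by combining two martingales with the same terminal value. One reveals the particles given all the data, and the other reveals the data and the particles together.

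The remainder of this section describes the models and states the results. Section~\ref{secmart} introduces the two martingales, and treats general Feynman-Kac models. Section~\ref{sectwo} contains the two-sided estimates for the likelihood. Section~\ref{sectree} deals with coalescence and propagation of chaos. Section~\ref{seclong} is concerned with stationary models, and ends with some consequences.

\subsection{Feynman-Kac measures, and nonlinear filtering}

Let $(X_p)$ be a Markov chain on standard Borel spaces $E_p$, with initial law $\eta_0$ and transitions $M_p$. Let $G_p:E_p\to[0,\infty)$ be measurable. The path measures are
$$
\QQ_p(f)=\frac{1}{\gamma_p(1)}\,\EE\Big(f(X_0,\ldots,X_p)\prod_{k<p}G_k(X_k)\Big),
$$
where we only require that the normalizing constants satisfy $0<\gamma_p(1)<\infty$. Let $\eta_p$ be the last marginal of $\QQ_p$. For $p\leq k$, the law of $X_p$ under $\QQ_k$ has the following density with respect to $\eta_p$:
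$$
h_{p,k}(x)=\frac{\gamma_p(1)}{\gamma_k(1)}\,\EE\Big(\prod_{p\leq j<k}G_j(X_j)\,\Big|\,X_p=x\Big).
$$
We fix a horizon $n\geq1$, and write $h_p=h_{p,n}$ and $\psi(u)=(\sqrt u-1)^2$. Our criteria involve the path functionals
$$
h^\star=\max_{p<n}h_p(X_p),\qquad S_n=\sum_{p<n}h_p(X_p),\qquad
V_n=\sum_{p<n}\big[\psi(h_p(X_p))+\eta_p(\psi(h_p))\big].
$$
The functional $V_n$ vanishes for constant potentials. Since $\psi(u)\leq1+u$ and $u\leq2+2\psi(u)$, we have
\begin{equation}\label{SV}
V_n\leq S_n+3n\quad\mbox{and}\quad S_n\leq 2V_n+2n.
\end{equation}

In a {\em hidden Markov model}, the observations $Y_p$ are independent given the signal $(X_p)$, with densities $g_p(X_p,\cdot)$ relative to $\sigma$-finite measures $\lambda_p$. We take $G_p=g_p(\cdot,Y_p)$. Then $\gamma_n(1)$ is the likelihood of $Y=(Y_0,\ldots,Y_{n-1})$, and $\QQ_n$ is the law of the signal given $Y$. Moreover
$$
h_p=\frac{d\,\Law(X_p\,|\,Y_0,\ldots,Y_{n-1})}{d\,\Law(X_p\,|\,Y_0,\ldots,Y_{p-1})}.
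$$
In this situation $h^\star$, $S_n$ and $V_n$ are evaluated at the true signal. They do not involve any particles.

\subsection{Genealogical particle models}

Generation $p$ consists of $N$ ancestral lines $\xi^i_p\in E_0\times\cdots\times E_p$, with empirical measure $\eta^N_p$. Generation $0$ is an independent sample from $\eta_0$. Each particle of generation $p+1$ independently chooses a parent in generation $p$, with probability proportional to $G_p$, and extends its line with $M_{p+1}$. If all the potentials vanish, parents are chosen uniformly. The ratio of the estimated normalizing constant to the true one is
$$
W_p=\frac{\gamma^N_p(1)}{\gamma_p(1)}=\prod_{k<p}\frac{\eta^N_k(G_k)}{\eta_k(G_k)}.
$$

For a hidden Markov model, $\EE$ averages over the signal, the observations and the particles, and $\EE_Y$ is the conditional expectation given $Y$. The {\em root} of a particle is the label of its ancestor in generation $0$. Let $\Na_q$ be the event that the particles $1,\ldots,q$ of generation $n$ have distinct roots. We consider three errors:
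$$
\Ha=\EE\,\psi(W_n),\qquad
\Da_q=\EE\,\big\|\Law(\xi^1_n,\ldots,\xi^q_n\,|\,Y)-\QQ_n^{\otimes q}\big\|_{\rm tv},\qquad
\Ra=\EE(W_n1_{\Na_2^c}),
$$
where $\|\mu\|_{\rm tv}=\sup_{|f|\leq1}|\mu(f)|$. Since $\EE W_n=1$, the Hellinger error $\Ha=2-2\EE\sqrt{W_n}$ tends to $0$ exactly when $W_n\to1$ in probability. The error $\Da_q$ measures propagation of chaos on path space. The size-biased coalescence probability $\Ra$ is also the probability that a particle Gibbs sampler at equilibrium keeps the root of its reference line~\cite{adh,dkp}.

\subsection{Sample size formulae}

The letters $c,C$ denote positive numerical constants, and limits of random variables are in probability. We set
$$
\Sa=\EE\Big(1\wedge\frac{S_n}{N}\Big)\quad\mbox{and}\quad\Va=\EE\Big(1\wedge\frac{V_n}{N}\Big).
$$

\begin{theo}\label{th1}
For every hidden Markov model and all $N\geq n$, we have
$$
c\,\Va\leq\Ha\leq C\,\Va .
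$$
Along any sequence of hidden Markov models, horizons and population sizes with $N\geq n$,
$$
\begin{array}{rcl}
W_n\to1&\Longleftrightarrow&V_n/N\to0,\\
(W_n)\mbox{ is uniformly integrable}&\Longleftrightarrow&(V_n/N)\mbox{ is tight},\\
W_n\to0&\Longleftrightarrow&V_n/N\to\infty.
\end{array}
$$
\end{theo}

The restriction $N\geq n$ cannot simply be dropped. For a static signal with only a weak last observation, one can have $h_p=1\pm\varepsilon$. Then $\Ha\leq\varepsilon^2$, while $V_n$ grows linearly with $n$. For the ancestral lines no restriction is needed.

\begin{theo}\label{th2}
For every hidden Markov model, all $N\geq2$ and all $q\leq N$, we have
$$
c\,\Sa\leq\Ra\leq C\,\Sa\quad\mbox{and}\quad \Da_q\leq Cq^4\,\Sa .
$$
If $\eta_0$ has no atoms, then $\Da_2\geq c\,\Sa^9$. Along any sequence of such models, horizons and population sizes, the following are therefore equivalent:
\begin{enumerate}
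\item $S_n/N\to0$;
\item $\Da_2\to0$;
\item $N\to\infty$ and $\Da_q\to0$ for every $q$;
\item $W_n\to1$ and $n/N\to0$.
\end{enumerate}
\end{theo}

We have not tried to optimize the exponents $4$ and $9$.

Next, let $(X_p,Y_p)_{p\in\mathbb Z}$ be a stationary, time homogeneous hidden Markov model, with transition $M$ and invariant law $\eta_0$. We call it {\em ergodic} if $\|M^k(x,\cdot)-\eta_0\|_{\rm tv}\to0$ for $\eta_0$-almost every $x$. We write $\mathsf p$ for the conditional densities of the observations, and set
$$
\ell_b=\frac{\mathsf p(Y_0,\ldots,Y_{b-1}\,|\,X_0)}{\mathsf p(Y_0,\ldots,Y_{b-1}\,|\,Y_k,\ k<0)},\qquad
\ell=\lim_{b\to\infty}\ell_b,\qquad \sigma^2=\EE(\ell)-1\in[0,\infty].
$$
The limit exists almost surely in $(0,\infty]$, because $1/\ell_b$ is a positive supermartingale starting at $1$.

\begin{theo}\label{th3}
Consider a stationary ergodic hidden Markov model, and let $n\to\infty$ with $n/N\to\alpha\in(0,\infty)$. If $\sigma^2=\infty$, then $W_n\to0$. If $\sigma^2<\infty$, then for every bounded continuous $f$,
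$$
\EE_Yf(W_n)\longrightarrow \EE f\big(e^{\sqrt\alpha\,\sigma Z-\alpha\sigma^2/2}\big),
$$
where $Z$ is a standard Gaussian variable.
\end{theo}

Thus the lognormal limit of~\cite{bdd}, which underlies the tuning of particle Metropolis algorithms~\cite{dpdk}, holds under a necessary and sufficient condition. We assume neither a rate of ergodicity, nor positivity of the potentials, nor stability of the filter.

These three theorems concern data generated by the model. For fixed data, and for all other Feynman-Kac models, we have a coarser result.

\begin{theo}\label{th4}
For every Feynman-Kac model, all $N\geq1$ and all $a,\varepsilon>0$, we have
$$
\EE\,\psi(W_n)\leq\frac{na}{N}+2\,\QQ_n(h^\star>a)
\quad\mbox{and}\quad
\varepsilon\,\PP\Big(\min_{p\leq n}W_p\geq\varepsilon\Big)\leq\frac Na+\QQ_n(h^\star<a).
$$
\end{theo}

So the estimate is accurate when $N\gg nh^\star$ under $\QQ_n$, and one of the estimates $W_p$ collapses when $N\ll h^\star$. For $n=1$ this is a form of the theorem of Chatterjee and Diaconis. All our lower bounds concern likelihoods or whole ancestral lines. The last marginal $\eta_n$ alone may need fewer particles.

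\section{Martingales and size-biased ancestral lines}\label{secmart}

\subsection{A preliminary inequality for sample means}

The function $\psi$ is convex, and
\begin{equation}\label{psi}
(1+u)\psi(u)\leq(u-1)^2\leq2(1+u)\psi(u).
\end{equation}
We set $\theta(u)=(u-1)^2/(4N+2u)$.

\begin{lem}\label{lemmean}
Let $\overline U$ be the mean of $N$ independent copies of a variable $U\geq0$ with $\EE U=1$. Then $\EE\,\psi(\overline U)\geq\EE\,\theta(U)$.
\end{lem}

\begin{proof}
Let $e(x)=e^{-x}-1+x\geq0$. From $\int_0^\infty(1-e^{-tu})t^{-3/2}dt=2\sqrt{\pi u}$ we get
$$
\psi(u)=\frac1{\sqrt\pi}\int_0^\infty e(t(u-1))\,e^{-t}t^{-3/2}\,dt .
$$
With $\zeta=(U-1)/N$, independence gives
$$
\EE\,e(t(\overline U-1))=(1+\EE\,e(t\zeta))^N-1\geq N\,\EE\,e(t\zeta).
$$
Hence $\EE\psi(\overline U)\geq N\EE\psi(1+\zeta)$, which is at least $\EE\theta(U)$ by (\ref{psi}).
\end{proof}

\subsection{Two martingales}

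Let $\Fa_p$ be generated by $Y$ and by the generations $0,\ldots,p-1$, including their parent labels. For a fixed Feynman-Kac model, $Y$ is regarded as a constant. Given $\Fa_p$, the lines $\xi^i_p$ are independent with a common law $\mu_p$, and $W_p$ is known. We use the convention $0\cdot\infty=0$. Define
$$
\overline Q_{p+1}f(x_0,\ldots,x_p)=\frac{G_p(x_p)}{\eta_p(G_p)}\int M_{p+1}(x_p,dx)\,f(x_0,\ldots,x_p,x).
$$
Then $\QQ_{p+1}=\QQ_p\overline Q_{p+1}$ and $W_{p+1}\mu_{p+1}=W_p\,\eta^N_p\overline Q_{p+1}$. This gives the usual unbiasedness formulae~\cite{fk}: for $f\geq0$ and $p\leq k$,
\begin{equation}\label{unbias}
\EE(W_k\mu_k(f)\,|\,\Fa_p)=W_p\,\mu_p(\overline Q_{p+1}\cdots\overline Q_kf),\qquad
\EE_Y(W_k\mu_k(f))=\QQ_k(f).
\end{equation}

For a set of paths $A$, which may depend on $Y$, we put
$$
h^A_p=\overline Q_{p+1}\cdots\overline Q_n(1_A),\qquad L^A_p=W_p\,\mu_p(h^A_p),\qquad U^A_p=h^A_p/\mu_p(h^A_p),
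$$
with $U^A_p=1$ if $L^A_p=0$. We drop the superscript when $A$ is the whole space. We have $0\leq h^A_p\leq h_p$, and $\QQ_p(h_p^Af)=\QQ_n(1_Af)$ for functions $f$ of $(x_0,\ldots,x_p)$.

The process $L^A$ is an $(\Fa_p)$-martingale starting at $\QQ_n(A)$, with $L^A_{p+1}=W_p\,\eta^N_p(h^A_p)$ and $L_n=W_n$. For any stopping time $\tau\leq n$ and any constant $b$, orthogonality of its increments gives
\begin{equation}\label{var}
\EE_Y\big[(L^A_\tau-\QQ_n(A))^2\big]\leq\frac1N\sum_{p<n}\EE_Y\big[1_{p<\tau}\,W_p^2\,\mu_p((h^A_p-b)^2)\big].
\end{equation}
Since $L^A_{p+1}=L^A_p\,\eta^N_p(U^A_p)$, Lemma~\ref{lemmean} and a telescoping sum give an inequality in the other direction:
\begin{equation}\label{basic}
\sum_{p<n}\EE\Big[\sqrt{L^A_p}\;\mu_p(\theta(U^A_p))\Big]\leq2\,\EE\Big[\sqrt{L^A_0}-\sqrt{L^A_n}\Big].
\end{equation}
When $A$ is the whole space, the right hand side equals $\Ha$.

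Let $\hP=W_n\cdot\PP$. Its density on $\Fa_p$ is $L_p$. Under $\hP$, we write $(X_0,\ldots,X_n)$ for the line $\xi^1_n$, and we evaluate path functionals on this line. By (\ref{unbias}), $Y$ keeps its law and the line has conditional law $\QQ_n$. Therefore $h^\star$, $S_n$ and $V_n$ keep their laws. We also have
\begin{equation}\label{spine}
\hE(f(X_p)\,|\,\Fa_p)=\mu_p(U_pf)\quad\mbox{and}\quad W_p\,h_p(X_p)\leq NL_{p+1}.
\end{equation}
The identity follows from (\ref{unbias}), and extends to $\Fa_p$-measurable random functions $f$. The inequality holds because $X_p$ is the position of a particle of generation $p$.

The second martingale is specific to filtering. Let $\Ga_p\subset\Fa_p$ be generated by $Y_0,\ldots,Y_{p-1}$ and by the generations $0,\ldots,p-1$.

\begin{lem}\label{lemW}
In a hidden Markov model, $(W_p)_{p\leq n}$ is a $(\Ga_p)$-martingale.
\end{lem}

\begin{proof}
Generation $p$ is sampled without using $Y_p$. Given $\Ga_p$ and this generation, $Y_p$ therefore has density $\eta_p(g_p(\cdot,y))$. The conditional mean of $\eta^N_p(G_p)/\eta_p(G_p)$ is thus at most $\int\eta^N_p(g_p(\cdot,y))\lambda_p(dy)=1$. So $W$ is a supermartingale, and its mean is constant by (\ref{unbias}).
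\end{proof}

\subsection{General Feynman-Kac models}

\begin{proof}[Proof of Theorem~\ref{th4}]
Let $A=\{h^\star\leq a\}$, so that $h^A_p\leq a$ for $p<n$. On $\{L^A_p>0\}$, the inequality $\log u\leq u-1$ gives
$$
\EE\Big(L^A_{p+1}\log\frac{L^A_{p+1}}{L^A_p}\,\Big|\,\Fa_p\Big)
\leq\frac{{\rm Var}(L^A_{p+1}\,|\,\Fa_p)}{L^A_p}\leq\frac{aW_p}{N}.
$$
We sum over $p$, and use $\EE W_p=1$ and $\psi(u)\leq u\log u-u+1$. This yields $\EE[(\sqrt{L^A_n}-\sqrt{L^A_0})^2]\leq na/N$. By the triangle inequality in the plane,
$$
\psi(W_n)\leq\Big(\sqrt{L^A_n}-\sqrt{L^A_0}\Big)^2+\Big(\sqrt{L^{A^c}_n}-\sqrt{L^{A^c}_0}\Big)^2 .
$$
The last term has mean at most $2\QQ_n(A^c)$, which proves the first assertion.

Let $D$ be the event that $\min_pW_p\geq\varepsilon$ and $\max_pL_p<\varepsilon a/N$. By (\ref{spine}) we have $h^\star<a$ on $D$, so that $\varepsilon\PP(D)\leq\hP(D)\leq\QQ_n(h^\star<a)$. Doob's inequality gives $\varepsilon\PP(\max_pL_p\geq\varepsilon a/N)\leq N/a$. Adding these bounds proves the second assertion.
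\end{proof}

\section{Two-sided estimates for the likelihood}\label{sectwo}

From now on we work with a hidden Markov model. This section is devoted to Theorem~\ref{th1}. We write $V_n=T+v$, with
$$
T=\sum_{p<n}\psi(h_p(X_p))\quad\mbox{and}\quad v=\sum_{p<n}\eta_p(\psi(h_p))\leq2n .
$$

\subsection{Upper bounds}

\begin{prop}\label{propup}
For $N\geq n$ we have $\Ha\leq500\,\Va$. For all $N\geq1$ we have
\begin{equation}\label{cltvar}
\Ha\leq\frac{20}N\sum_{p<n}\EE\,\eta_p((h_p-1)^2).
\end{equation}
\end{prop}

\begin{proof}
Let $\tau=n\wedge\min\{p:W_p>4\}$, a stopping time for both filtrations. On $\{\tau<n\}$, Lemma~\ref{lemW} gives $\EE(\psi(W_n)|\Ga_\tau)\leq1+W_\tau\leq5\psi(W_\tau)$. It also gives $W_\tau=\EE(W_n|\Ga_\tau)=\EE(L_\tau|\Ga_\tau)$. By Jensen's inequality,
\begin{equation}\label{jensen}
\Ha\leq5\,\EE\psi(W_\tau)\leq5\,\EE\psi(L_\tau).
\end{equation}
Since $W_p\leq4$ before $\tau$, formulae (\ref{var}) and (\ref{unbias}) give
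\begin{equation}\label{var4}
\EE_Y\big[(L^A_\tau-\QQ_n(A))^2\big]\leq\frac4N\sum_{p<n}\QQ_p((h^A_p-1)^2).
\end{equation}
Taking for $A$ the whole space proves (\ref{cltvar}).

Now let $N\geq n$, and set $A=\{T\leq N\}$, $\delta=\QQ_n(A^c)$ and $\Va_Y=\QQ_n(1\wedge V_n/N)$. For $0\leq u'\leq u$ we have
$$
(u'-1)^2\leq4(1+u')\psi(u)+2(u-u').
$$
For $u'\geq1$ this follows from (\ref{psi}). For $u'<1$ it holds because $(1-u)_+^2$ is $2$-Lipschitz and at most $4\psi(u)$. The sum in (\ref{var4}) is thus at most $4v+4\QQ_n(T1_A)+2n\delta$. Moreover $v/N\leq2\Va_Y$ and $\QQ_n(T1_A)/N+\delta\leq\Va_Y$. So (\ref{var4}) is at most $48\Va_Y$.

Finally, comparing $\sqrt{L_\tau}$ with $\sqrt{L^A_\tau+\delta}$ gives
$$
\psi(L_\tau)\leq2(L^A_\tau-\QQ_n(A))^2+2|L^{A^c}_\tau-\delta| .
$$
Hence $\EE_Y\psi(L_\tau)\leq100\,\Va_Y$, and we conclude with (\ref{jensen}).
\end{proof}

\begin{prop}\label{proptail}
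For all $N\geq1$, all $s>0$ and all integers $J\geq1$, we have
$$
\hP(W_n>2^J)\leq\PP(S_n>sN)+\sqrt{(1+2s)/J}.
$$
\end{prop}

\begin{proof}
Let $A=\{S_n\leq sN\}$, $\tau_j=n\wedge\min\{p:W_p>2^j\}$ and $D_j=\{W_{\tau_j}>2^j\}$. Lemma~\ref{lemW} gives $\PP(D_j)\leq2^{-j}$. For $1\leq j\leq J$, the Cauchy-Schwarz inequality then yields
$$
\hP(W_n>2^J)\leq\EE(L_{\tau_j}1_{D_j})\leq\PP(S_n>sN)+\big(2^{-j}\,\EE[(L^A_{\tau_j})^2]\big)^{1/2}.
$$
We apply (\ref{var}) with $b=0$, and use $\sum_j2^{-j}1_{w\leq2^j}\leq2/w$. This gives
$$
\sum_{j=1}^J2^{-j}\,\EE[(L^A_{\tau_j})^2]\leq1+\frac2N\sum_{p<n}\EE\,\QQ_p(h^A_ph_p)=1+\frac2N\,\EE\,\QQ_n(S_n1_A)\leq1+2s .
$$
It remains to choose the best index $j$.
\end{proof}

\subsection{Lower bounds}

For $\Lambda\geq4$, let $B_p\in\Fa_p$ be the event that $W_k$ and $L_k$ belong to $[1/\Lambda,\Lambda]$ for all $k\leq p$. We set $B=B_n$.

\begin{lem}\label{lemexit}
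We have $\hP(B^c)\leq8\Ha$. For any $K>0$, we also have $\hP(B^c)\leq\hP(W_n>K)+2(K+1)/\Lambda$.
\end{lem}

\begin{proof}
Let $Z$ be either $W$ or $L$, and let $\rho$ be its exit time from $[1/\Lambda,\Lambda]$. Both are martingales ending at $W_n$. Outside $[1/4,4]$ we have $z\leq4\psi(z)$, so that
$$
\hP(\rho\leq n)=\EE(Z_\rho1_{\rho\leq n})\leq4\,\EE\psi(Z_{\rho\wedge n})\leq4\Ha .
$$
In the same way, an exit at the lower end has $\hP$-probability at most $1/\Lambda$. An exit at the upper end has $\PP$-probability at most $1/\Lambda$. Its intersection with $\{W_n\leq K\}$ therefore has $\hP$-probability at most $K/\Lambda$.
\end{proof}

\begin{prop}\label{proplow}
For $N\geq n$, we have $\hE(T1_B)\leq20\Lambda^5N\Ha$ and $\EE v\leq56N\Ha$.
\end{prop}

\begin{proof}
Set $r_p=\mu_p(h_p)$, so that $L_p=W_pr_p$, and put
$$
d_p=W_p\psi(r_p)=(\sqrt{L_p}-\sqrt{W_p})^2,\qquad \beta_p=\EE\big[\sqrt{L_p}\,\mu_p(\theta(U_p))\big].
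$$
Jensen's inequality for the two martingales gives $\EE d_p\leq4\Ha$, and (\ref{basic}) gives $\sum_p\beta_p\leq\Ha$. On $\{W_p>0\}$ we have $h_p=r_pU_p$, $\mu_p$-almost everywhere, whence
\begin{equation}\label{split}
\psi(h_p)\leq2r_p\psi(U_p)+2\psi(r_p).
\end{equation}

On $B_p$ we have $r_p\leq\Lambda^2$. On $B$, (\ref{spine}) gives $U_p(X_p)\leq NL_{p+1}/L_p\leq\Lambda^2N$. For $u\leq\Lambda^2N$ we have $u\psi(u)\leq6\Lambda^2N\theta(u)$. Therefore
$$
\hE\big[1_B\,\psi(U_p(X_p))\big]\leq\EE\big[1_{B_p}L_p\,\mu_p(U_p\psi(U_p)1_{U_p\leq\Lambda^2N})\big]\leq6\Lambda^3N\beta_p .
$$
Also $\hE(1_B\psi(r_p))\leq\EE(1_{B_p}r_pd_p)\leq4\Lambda^2\Ha$. Summing (\ref{split}) over $p$ proves the first bound.

For the second bound, take $\Lambda=4$. By (\ref{unbias}) and (\ref{split}),
$$
\EE\,\eta_p(\psi(h_p))\leq2\,\EE\big[L_p\,\mu_p(\psi(U_p))\big]+8\Ha .
$$
We use $\mu_p(\psi(U_p))\leq2$ on $B_p^c$, and $\psi\leq4N\theta$ on $B_p$. The last expectation is then at most $2\hP(B^c)+8N\beta_p\leq16\Ha+8N\beta_p$. Summing over $p$ gives $\EE v\leq40n\Ha+16N\Ha$.
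\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
With $\Lambda=4$, we obtain
$$
\Va\leq\hP(B^c)+\hE(T1_B)/N+\EE v/N\leq C\Ha .
$$
Together with Proposition~\ref{propup}, this proves the two-sided estimate and the first equivalence.

Since $\Ha\leq2$, we also have, for all $K,s>0$ and $\Lambda\geq4$,
\begin{equation}\label{tail2}
\PP(V_n>(s+2)N)\leq\hP(W_n>K)+2(K+1)/\Lambda+40\Lambda^5/s .
\end{equation}
The variables $W_n$ are uniformly integrable exactly when they are tight under $\hP$. They tend to $0$ under $\PP$ exactly when they tend to $\infty$ under $\hP$. The other two equivalences thus follow from (\ref{SV}), Proposition~\ref{proptail} and (\ref{tail2}). In the proposition one takes $J$ large after $s$. In (\ref{tail2}) one takes $\Lambda$ large after $K$, and then $s$ large.
\end{proof}

\section{Coalescent trees and propagation of chaos}\label{sectree}

In this section we prove Theorem~\ref{th2}. Set $S^{(k)}=\sum_{p<k}h_p(X_p)$ for $k\leq n$. Since $\QQ_n(h_p\leq1/4)\leq1/4$, Markov's inequality applied to the number of such indices gives
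\begin{equation}\label{linear}
\QQ_n(S^{(k)}\geq k/8)\geq1/2 .
\end{equation}
In particular $1\wedge(n/N)\leq C\Sa$, and so $\Va\leq C\Sa$ by (\ref{SV}).

\subsection{Forests with at most one coalescence}

We only need the simplest terms of the forest expansions of~\cite{dpr}; see also~\cite{cdg,lw}. Let $c_q=\prod_{i<q}(1-i/N)^n$. Let $\mathcal C_p$ be the event that the last common ancestor of $\xi^1_n$ and $\xi^2_n$ belongs to generation $p$.

\begin{lem}
For $q\leq N$, $F\geq0$ and $p<n$, we have
\begin{eqnarray}
\EE_Y\big[W_n^q\,F(\xi^1_n,\ldots,\xi^q_n)\,1_{\Na_q}\big]&=&c_q\,\QQ_n^{\otimes q}(F),\label{forest0}\\
\EE\big[W_n^2\,1_A(\xi^1_n)\,1_{\mathcal C_p}\,\big|\,\Fa_p\big]&\leq&W_p^2\,\mu_p(h^A_ph_p)/N.\label{forest1}
\end{eqnarray}
\end{lem}

\begin{proof}
Restrict $W_{k+1}^qF(\xi^1_{k+1},\ldots,\xi^q_{k+1})$ to the event that the parents are $j_1,\ldots,j_q$. Its conditional mean given $\Fa_{k+1}$ is
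$$
N^{-q}\,W_k^q\;\overline Q_{k+1}^{\otimes q}F(\xi_k^{j_1},\ldots,\xi_k^{j_q}).
$$
We sum over the admissible parents, use exchangeability, and iterate backwards. A step with distinct parents contributes the factor $\prod_{i<q}(1-i/N)$. For $q=2$, a step with a common parent contributes $1/N$.
\end{proof}

\begin{prop}\label{propR}
We have $\Ha\leq3\Ra$, $1-c_2\leq2\Ra$ and $\Da_q\leq Cq^4\Ra$.
\end{prop}

\begin{proof}
Expanding $(W_n-1)^2$ and using (\ref{forest0}), we find the identity
$$
2\Ra=\EE\big[(W_n-1)^21_{\Na_2}\big]+\PP(\Na_2^c)+1-c_2 .
$$
It gives the second assertion. It also gives the first, if we bound $\psi(w)$ by $(w-1)^2$ on $\Na_2$, and by $1+w$ elsewhere.

Since $2\Ra\geq1/N$, the third assertion is trivial for $q=N$. Let $q<N$ and $0\leq F\leq1$. We use $1\geq(q+1)w^q-qw^{q+1}$ with $w=W_n$ on the event $\Na_{q+1}$. By (\ref{forest0}) and $c_{q+1}\leq c_q$, we get
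$$
\EE_YF(\xi^1_n,\ldots,\xi^q_n)\geq c_q\,\QQ_n^{\otimes q}(F)-(q+1)\,\EE_Y\big[W_n^q1_{\Na_q\setminus\Na_{q+1}}\big].
$$
Hence
$$
\Da_q/2\leq1-c_q+(q+1)\,\EE\big[W_n^q1_{\Na_q\setminus\Na_{q+1}}\big].
$$
A union bound in the model with constant potentials gives $1-c_q\leq\binom q2(1-c_2)\leq q^2\Ra$. For $q=1$ the last expectation is $\Ra$.

For $q\geq2$, let $\phi(w)=w^q-qw+q-1\geq0$. Then $w^q\leq3w+9\phi(w)$. Indeed, $w^{q-1}\leq3$ for $w\leq1+1/q$, and $1+q(w-1)\leq8w^q/9$ for larger $w$. By exchangeability and (\ref{forest0}),
$$
\EE\big[W_n1_{\Na_q\setminus\Na_{q+1}}\big]\leq q\Ra\quad\mbox{and}\quad
\EE\big[\phi(W_n)1_{\Na_q}\big]\leq q\,\hP(\Na_q^c)\leq q^3\Ra .
$$
This ends the proof.
\end{proof}

\begin{prop}\label{propRS}
We have $c\,\Sa\leq\Ra\leq C\Sa$.
\end{prop}

\begin{proof}
If $N<n$, both quantities lie between a numerical constant and $1$, by (\ref{linear}) and Proposition~\ref{propR}. Let $N\geq n$. By (\ref{SV}), Theorem~\ref{th1} and Proposition~\ref{propR},
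$$
\Sa\leq2\Va+2n/N\leq C(\Ha+1-c_2)\leq C\Ra .
$$
Conversely, take $\Lambda=4$ and $A=\{S_n\leq N\}$. We have $W_n\leq4W_n^2$ on $B$, and $W_p\leq4$ on $B_p$. So (\ref{forest1}) gives
\begin{eqnarray*}
\Ra&\leq&\hP(B^c)+\PP(S_n>N)+4\sum_{p<n}\EE\big[1_{B_p}W_n^21_A(\xi^1_n)1_{\mathcal C_p}\big]\\
&\leq&8\Ha+\PP(S_n>N)+16\,\EE\,\QQ_n(S_n1_A)/N\;\leq\;8\Ha+16\,\Sa .
\end{eqnarray*}
Finally $\Ha\leq C\Va\leq C\Sa$.
\end{proof}

\subsection{Counting the roots}

It remains to bound $\Da_2$ from below. We first show that the lines along which $S^{(k)}$ becomes comparable to $N$ have few roots. This is an analogue of Kolmogorov's survival estimate for critical branching processes.

\begin{lem}\label{lemroots}
Fix $Y$, $s>0$, $\Lambda\geq1$, and $t<n$ with $t\leq N$. Let $\Ka$ be the number of distinct roots among the lines of generation $t$ for which $S^{(t+1)}\geq s$. Set $\Omega_p=\{\min_{k\leq p}W_k\geq1/\Lambda\}$. Then
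$$
\EE_Y(\Ka\,1_{\Omega_t})\leq2e\Lambda N/s .
$$
\end{lem}

\begin{proof}
Let $\kappa_p=2\Lambda N/(s-S^{(p)})_+\in(0,\infty]$, a function of $(x_0,\ldots,x_{p-1})$. On $\Omega_p$, every line with $S^{(p)}<s$ satisfies
\begin{equation}\label{super}
1-e^{-x'}\leq x,\quad\mbox{where}\quad x=W_p\kappa_ph_p/N,\quad x'=W_p\kappa_{p+1}h_p/N .
\end{equation}
This is clear if $h_p=0$. If $S^{(p+1)}\geq s$, then $x\geq2$. In the remaining case $1/x-1/x'=1/(2\Lambda W_p)\leq1/2$, and we use $1-e^{-x'}\leq x'/(1+x'/2)$.

Fix a root. Let $y_p$ be the sum of $x'$ over its descendants in generation $p$. Put $\Phi_p=1-e^{-y_p}$ up to the first time at which $y_p=\infty$, and $\Phi_p=1$ afterwards. On $\Omega_t$, a root counted by $\Ka$ has $\Phi_t=1$.

On $\Omega_p\cap\{\Phi_{p-1}<1\}$, the sum of $x$ over the descendants in generation $p$ has conditional mean $y_{p-1}$ given $\Fa_p$. By (\ref{super}) and conditional independence,
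$$
\EE(\Phi_p\,|\,\Fa_p)\leq1-(1-y_{p-1}/N)_+^N\leq(1+1/N)\,\Phi_{p-1}.
$$
For $y=y_{p-1}\leq N$, the last inequality follows from $e^{-y}-(1-y/N)^N\leq y^2e^{-y}/N$ and $y^2\leq e^y-1$. It extends to larger $y$ by monotonicity.

Hence $\EE_Y(\Phi_t1_{\Omega_t})\leq(1+1/N)^t\,\EE_Y\Phi_0$. By (\ref{super}), $\EE_Y\Phi_0\leq2\Lambda/s$. We conclude by summing over the $N$ roots.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th2}]
Put $\Lambda=42/\Sa$ and $\varepsilon=\Lambda^{-2}$. Let $t=t(Y)$ be the first $p<n$ such that $\QQ_n(1\wedge S^{(p+1)}/N)\geq\varepsilon$. It exists on an event $O\in\Fa_0$ with $\PP(O)\geq\Sa-1/\Lambda$. On $O$ we have $\QQ_n(1\wedge S^{(t)}/N)<\varepsilon$, and so $t\leq N$ by (\ref{linear}).

We first check that $\Omega_t$ is likely. On $O$, apply (\ref{var}) with $b=0$, $A=\{S^{(t)}\leq N\}$ and $\tau=t\wedge\min\{p:W_p>\Lambda\}$. Given $Y$, the variable $L^A_\tau\leq L_\tau$ has mean at least $3/4$, and variance at most $\Lambda\varepsilon=1/\Lambda$. Lemma~\ref{lemW} gives $\PP(\max_pW_p>\Lambda)\leq1/\Lambda$. Therefore $\PP(O,\,L_t<1/2)\leq17/\Lambda$. By the same lemma,
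$$
\PP(O,\,\Omega_t^c,\,L_t\geq1/2)\leq2\,\hP\big(\min_pW_p<1/\Lambda\big)\leq2/\Lambda .
$$

Now take $s=\varepsilon N/2$ in Lemma~\ref{lemroots}. By Markov's inequality, $\PP(O,\,\Omega_t,\,\Ka>11\Lambda^4)\leq1/\Lambda$. Altogether,
$$
\PP(O,\ \Ka\leq11\Lambda^4)\geq\Sa-21/\Lambda=\Sa/2 .
$$

On $O$, the set of paths $\Sigma=\{S^{(t+1)}\geq s\}$ satisfies $\QQ_n(\Sigma)\geq\varepsilon/2$. Testing the law of two lines against $(1_\Sigma-\QQ_n(\Sigma))^{\otimes2}$ gives $\EE[1_O(\mu_n(\Sigma)-\QQ_n(\Sigma))^2]\leq\Da_2$. Hence
$$
\PP(O,\ \mu_n(\Sigma)<\varepsilon/4)\leq16\Lambda^4\Da_2 .
$$

Given $\Fa_n$, the two lines share their root with probability at least $\mu_n(\Sigma)^2/\Ka$, by the Cauchy-Schwarz inequality. If $\eta_0$ has no atoms, two independent paths with law $\QQ_n$ have different initial states. Consequently
$$
\Da_2\geq\PP(\Na_2^c)\geq\frac{\Sa/2-16\Lambda^4\Da_2}{176\,\Lambda^8},
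$$
which gives $\Da_2\geq c\,\Sa^9$.

The other estimates of the theorem are Propositions~\ref{propR} and~\ref{propRS}. The equivalences follow from these estimates, Theorem~\ref{th1}, (\ref{SV}) and (\ref{linear}).
\end{proof}

\section{Stationary models on long time horizons}\label{seclong}

We now work under the hypotheses of Theorem~\ref{th3}. A superscript $[p]$ denotes the time shift by $p$ of a function of the stationary process.

\subsection{Stationary density ratios}

By the chain rule for densities,
\begin{equation}\label{chain}
h_{p,k}(X_p)=\ell_{k-p}^{[p]}\,\frac{\Gamma_k}{\Gamma_p},\quad\mbox{with}\quad
\Gamma_k=\frac{\mathsf p(Y_0,\ldots,Y_{k-1}\,|\,Y_j,\ j<0)}{\mathsf p(Y_0,\ldots,Y_{k-1})}.
\end{equation}

\begin{lem}\label{lemgamma}
The sequence $\Gamma_k$ converges almost surely to a limit in $(0,\infty)$.
\end{lem}

\begin{proof}
Let $Y^+=(Y_j)_{j\geq0}$. It suffices to show that $\Law(X_0,Y^+)\ll\eta_0\otimes\Law(Y^+)$. Indeed, the Markov property then gives $\Law(Y^+|\,Y_j,\,j<0)\ll\Law(Y^+)$ almost surely, and $\Gamma_k$ converges to the density.

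The singular part of $\Law(X_0,X_k)$ with respect to $\eta_0\otimes\eta_0$ is carried by an $\eta_0\otimes\eta_0$-null set $\Delta_k$. By ergodicity, $\PP((X_0,X_k)\in\Delta_k)\to0$. Outside this event, the law of $(X_0,(Y_0,\ldots,Y_{k-1}),X_k)$ has a density $f(x,y,z)$ with respect to $\eta_0\otimes\lambda^{\otimes k}\otimes\eta_0$. This density vanishes almost everywhere on the set where $\int f(x,y,z)\eta_0(dx)=0$. The restricted law is therefore absolutely continuous with respect to $\eta_0\otimes\Law(Y_0,\ldots,Y_{k-1},X_k)$.

Appending $(Y_j)_{j\geq k}$, by its law given $X_k$, preserves absolute continuity. We conclude by letting $k\to\infty$.
\end{proof}

By (\ref{chain}), Lemma~\ref{lemgamma} and the ergodic theorem, $n^{-1}\sum_{p<n}(h_p(X_p)\wedge K)\to\EE(\ell\wedge K)$ for every $K$. If $\sigma^2=\infty$, it follows that $S_n/n\to\infty$. Theorem~\ref{th1} at the horizon $n\wedge N$, together with Lemma~\ref{lemW}, then gives $\EE\sqrt{W_n}\leq\EE\sqrt{W_{n\wedge N}}\to0$. This is the first assertion of Theorem~\ref{th3}.

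We assume from now on that $\sigma^2<\infty$. Let $\PP^0$ be the law under which $X_0$ and $Y^+$ are independent given $(Y_j)_{j<0}$, with unchanged conditional marginals. The $\ell_b$ are the densities of $\PP$ with respect to $\PP^0$ on $\sigma(X_0,Y_j,\,j<b)$. Since $\ell<\infty$ almost surely, $\ell$ is the density on the limiting $\sigma$-field, and $\EE^0(\ell^2)=\EE(\ell)<\infty$. So $(\ell_b^2)$ is uniformly integrable under $\PP^0$, which means that $(\ell_b)$ is uniformly integrable under $\PP$. From (\ref{chain}) and Lemma~\ref{lemgamma} we obtain, for every $\delta>0$,
\begin{eqnarray}
\lim_{K\to\infty}\sup_n\,\PP\Big(\sum_{p<n}h_p(X_p)1_{h_p(X_p)>K}>\delta n\Big)&=&0,\label{ui}\\
\lim_{b\to\infty}\ \sup_{p\geq b,\ k\geq p+b}\EE\Big(1\wedge\big|\log\big(h_{p,k}(X_p)/\ell^{[p]}\big)\big|\Big)&=&0.\label{local}
\end{eqnarray}
In particular $S_n/N$ is tight. By Proposition~\ref{proptail}, $(W_n)$ is uniformly integrable. Lemma~\ref{lemexit} then shows that $\sup_n\hP(B^c)\to0$ as $\Lambda\to\infty$.

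\subsection{A lognormal limit}

We need a law of large numbers, and a Lindeberg type condition, for the increments of $L$.

\begin{lem}\label{lemlln}
If $f$ is bounded, and Lipschitz as a function of $\log u$, then $n^{-1}\sum_{p<n}\mu_p(U_pf(U_p))\to\EE f(\ell)$ in $L^1(\hP)$.
\end{lem}

\begin{proof}
We first show that $r_p=L_p/W_p$ is close to $1$ at most times. For $p+b\leq n$, we have $\EE(W_{p+b}|\Fa_p)=W_p\mu_p(h_{p,p+b})$. Hence
$$
\hE|1-1/r_p|\leq\EE|L_p-W_p|\leq\EE\,\eta_p(|h_p-h_{p,p+b}|)+\EE|W_{p+b}-W_p| .
$$
The first term on the right equals $2\,\EE(1-h_{p,p+b}(X_p)/h_p(X_p))_+$. By (\ref{local}), it is uniformly small for $p\geq b$ when $b$ is large.

For the second term, split the martingale $W$ according to $W_n=(W_n\wedge K)+(W_n-K)_+$. This gives
$$
\frac1n\sum_{p<n}\EE|W_{p+1}-W_p|\leq\frac K{\sqrt n}+2\,\EE(W_n-K)_+ .
$$
By uniform integrability, the left hand side tends to $0$. Thus $n^{-1}\sum_p\hE|1-1/r_p|\to0$.

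Put $\zeta_p=f(h_p(X_p)/r_p)-\EE f(\ell)$. Cut $\{0,\ldots,n-1\}$ into blocks $J$ of length $m$, the last one possibly shorter. By the above, (\ref{local}) and the ergodic theorem,
$$
\lim_{m\to\infty}\limsup_{n\to\infty}\frac1n\sum_J\hE\Big|\sum_{p\in J}\zeta_p\Big|=0 .
$$
If $J$ starts at $k$, set $Z_J=\sum_{p\in J}[\hE(\zeta_p|\Fa_p)-\hE(\zeta_p|\Fa_k)]$. These are martingale differences bounded by $4m\|f\|_\infty$, so $n^{-1}\sum_JZ_J\to0$ in $L^2(\hP)$ for fixed $m$. We conclude that $n^{-1}\sum_p\hE(\zeta_p|\Fa_p)\to0$ in $L^1(\hP)$. By (\ref{spine}), this is the claim.
\end{proof}

\begin{lem}\label{lemlind}
Let $\omega(u)=u\wedge(u^2/N)$ and $\Theta_K=\sum_{p<n}\mu_p(\omega(U_p)1_{U_p>K})$. For every $\varepsilon>0$, we have $\lim_{K\to\infty}\limsup_n\hP(\Theta_K>\varepsilon)=0$.
\end{lem}

\begin{proof}
Let $K'\geq1$, $K=2\Lambda^2K'$ and $A=\{\sum_ph_p(X_p)1_{h_p(X_p)>K'}\leq\delta n\}$. Write $U_p=U'+U''$, with $U'=h^A_p/r_p$ and $U''=h^{A^c}_p/r_p$. Considering the larger of the two terms, we see that
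$$
\omega(U_p)1_{U_p>K}\leq4\,\omega(U')1_{U'>K/2}+4\,\omega(U'')1_{U''>2}.
$$
On $B_p$, the inequality $U'>K/2$ implies $h_p>K'$. By (\ref{unbias}),
$$
\sum_p\hE\big[1_{B_p}\mu_p(\omega(U')1_{U'>K/2})\big]\leq\frac{\Lambda^2}N\sum_p\EE\,\QQ_p(h^A_ph_p1_{h_p>K'})\leq\frac{\Lambda^2\delta n}{N}.
$$
Next, $U''=\rho\,U^{A^c}_p$ with $\rho=L^{A^c}_p/L_p\leq1$. We have $\omega(\rho u)\leq\rho\,\omega(u)\leq24\rho\,\theta(u)$ for $u\geq2$. By (\ref{basic}) applied to $A^c$,
$$
\sum_p\hE\big[1_{B_p}\mu_p(\omega(U'')1_{U''>2})\big]\leq24\sum_p\EE\big[1_{B_p}L^{A^c}_p\mu_p(\theta(U^{A^c}_p))\big]\leq48\sqrt{\Lambda\,\EE\,\QQ_n(A^c)} .
$$
We choose $\Lambda$ so that $\hP(B^c)$ is small, then $\delta$ small, and finally $K'$ by (\ref{ui}).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th3}]
We follow the method of Hellinger processes~\cite{js}. Fix $z\in(0,1)$, and set $\kappa=z(1-z)/2$ and $\varphi(w)=1+zw-(1+w)^z$. On $\{L_p>0\}$, let
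$$
a_p=1-\EE\big((L_{p+1}/L_p)^z\,|\,\Fa_p\big)=\EE(\varphi(x+y)\,|\,\Fa_p),
$$
where $x=(\eta^N_p-\mu_p)(U_p\wedge K)$ and $y=(\eta^N_p-\mu_p)((U_p-K)_+)$. Elsewhere we put $a_p=0$.

We have $0\leq\varphi(w)\leq|w|$, and $\varphi(w)\sim\kappa w^2$ at $0$. For every $\varepsilon>0$ there is thus a constant $C_\varepsilon$ such that
$$
|\varphi(x+y)-\kappa x^2|\leq\varepsilon x^2+C_\varepsilon\big(|x|^3+|y|\wedge y^2\big).
$$
Given $\Fa_p$, the mean of $x^2$ is ${\rm Var}_{\mu_p}(U_p\wedge K)/N$, and the mean of $|x|^3$ is at most $CK^3N^{-3/2}$. The mean of $|y|\wedge y^2$ is at most $C\mu_p(\omega(U_p)1_{U_p>K})$. To see this, estimate the contribution of $\{U_p\leq N\}$ in $L^2$, and the rest in $L^1$. Moreover
$$
0\leq{\rm Var}_{\mu_p}(U_p\wedge K)-\big[\mu_p((U_p\wedge K)^2)-1\big]\leq2\mu_p((U_p-K)_+).
$$

We apply Lemma~\ref{lemlln} to $(u\wedge K)^2/u$ and to $(1-K/u)_+$, and then Lemma~\ref{lemlind}. Letting $n\to\infty$, then $K\to\infty$, then $\varepsilon\to0$, we find that $\sum_pa_p\to\kappa\alpha\sigma^2$ and $\max_pa_p\to0$ under $\hP$. With $\Pi_k=\prod_{p<k}(1-a_p)$ and $\beta=e^{-\kappa\alpha\sigma^2}$, it follows that $\Pi_n\to\beta$ under $\hP$.

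Let $\tau$ be the last $k\leq n$ with $\Pi_k\geq\beta/2$. It is a stopping time, because $\Pi$ is predictable and nonincreasing. By the definition of $a_p$, we have $\EE_Y(L_\tau^z/\Pi_\tau)=1$. For $\varepsilon<\beta/2$, the event $D=\{|\Pi_n-\beta|>\varepsilon\}$ contains $\{\tau<n\}$, and so it belongs to $\Fa_\tau$. By Jensen's inequality, both $\EE_Y(L_\tau^z1_D)$ and $\EE_Y(W_n^z1_D)$ are at most $\hP(D|Y)^z$. Therefore
$$
|\EE_Y(W_n^z)-\beta|\leq2\varepsilon/\beta+3\,\hP(D|Y)^z .
$$

This shows that $\EE_Y(W_n^z)\to e^{-z(1-z)\alpha\sigma^2/2}$ for every $z\in(0,1)$. From any subsequence we may extract one along which this holds almost surely for all rational $z$. The conditional laws of $W_n$ have mean one. They are thus tight, and their limit points have these fractional moments. By uniqueness of two-sided Laplace transforms, the only limit point is the stated lognormal law.
\end{proof}

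\subsection{Some consequences}

We close with some applications of the four theorems.

\begin{itemize}
\item {\em Asymptotic variances.} The sum in (\ref{cltvar}) is the mean of the variance in the central limit theorem for $W_n$~\cite{fk}. This asymptotic quantity therefore bounds the Hellinger error of a particle filter for every finite $N$.

\item {\em Finite state spaces.} If each $E_p$ has at most $d$ points, then $\EE\,h_p(X_p)\leq\EE[1/\eta_p(\{X_p\})]\leq d$. Hence $\Ha+\Da_2\leq Cnd/N$. This holds for all transition and observation probabilities, which may vanish and may vary with time.

\item {\em Heavy tails.} Let the $X_p$ be independent with a common density comparable to $(1+|x|)^{-1-\nu}$, $\nu>0$, and observed in standard Gaussian noise. The $h_p(X_p)$ are then independent, with tails of order $u^{-\nu/(1+\nu)}$. So $\Sa$ is of order $1\wedge nN^{-\nu/(1+\nu)}$, and chaos propagates if and only if $N\gg n^{1+1/\nu}$.

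\item {\em Linear Gaussian models in high dimension.} Suppose that the observation noise is nondegenerate. Let $I_p$ be the mutual information of $X_p$ and $(Y_p,\ldots,Y_{n-1})$, given $Y_0,\ldots,Y_{p-1}$. When the covariances are invertible, $e^{2I_p}$ is the determinant of the Kalman prediction covariance divided by that of the smoothing covariance. Let $I=\max_pI_p\to\infty$, with $\log n=o(I)$. Then
$$
\liminf\frac{\log N}{I}>1\ \Longrightarrow\ W_n\to1,\qquad
\limsup\frac{\log N}{I}<1\ \Longrightarrow\ W_n\to0 .
$$
To prove this, let $\rho_i$ be the canonical correlations, so that $2I_p=-\sum_i\log(1-\rho_i^2)$. The classical diagonalization of the Gaussian information density shows that $\log h_p(X_p)$ has the law of $I_p+\sum_i\rho_i(Z_i^2-Z_i'^2)/2$, with independent standard Gaussian variables. For $|s|\leq1$, it follows that
$$
\EE\,e^{s(\log h_p(X_p)-I_p)}=\prod_i(1-s^2\rho_i^2)^{-1/2}\leq e^{s^2I_p}.
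$$
Chernoff's bound gives $(\log h^\star)/I\to1$. We then average Theorem~\ref{th4} over $Y$. In the second case it gives $\min_pW_p\to0$, and Lemma~\ref{lemW} gives $W_n\to0$. Since $\EE\,h_p(X_p)=e^{2I_p}$, the mean asymptotic variance would suggest twice the true exponent.

\item {\em Other proposals.} The proofs of Theorems~\ref{th1} and~\ref{th2} use the hidden Markov structure only through Lemma~\ref{lemW}. Suppose that generation $p$ is proposed with the help of $Y_p$, and that $G_p$ is the corresponding importance weight. Then $\EE(\eta^N_p(G_p)\,|\,\Ga_p,Y_p=y)$ is still a probability density in $y$, so the lemma remains true. Both theorems thus hold for guided filters, with the ratios $h_p$ of their own Feynman-Kac models.
\end{itemize}

\end{document}
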